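# A short proof of the volume bounds for double coil knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futer, Kalfagianni and Purcell bounded the volume of a $(p,q)$ double coil knot above and below by the length of the continued fraction of $p/q$. We give a direct proof, with a slightly better lower bound. The hyperbolic structure of the parent link is read off from one root of one polynomial, and the required positivity follows from a telescoping sum.

## 1. Introduction

Fix coprime integers $0<p<q$ and write
$$r=p/q=1/(a_1+1/(a_2+\cdots+1/a_k)),\qquad a_j\ge1,\quad a_k\ge 2 .$$
Let $S$ be the quotient of $\mathbb R^2\setminus\mathbb Z^2$ by the half-turns about lattice points. It is a four-punctured sphere, the double of a square. Lines of rational slope $s$ project to a closed curve $\gamma_s$ or, if they meet the lattice, to two arcs.

Regard $S$ as the projection sphere in $S^3$. Let $D_1,D_2$ be disjoint discs crossing it perpendicularly along the two arcs of slope $\infty$. Put $C_j=\partial D_j$ and
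$$M=S^3\setminus(\gamma_r\cup C_1\cup C_2).$$
The *$(p,q)$ double coil knot* $K(n_1,n_2)$ is obtained from $\gamma_r$ by $n_j$ full twists along $D_j$. Its complement is the $1/n_j$ Dehn filling of $M$ along the $C_j$.

Let $v_{\rm tet}=1.0149\ldots$ and $v_{\rm oct}=3.6638\ldots$ be the volumes of the regular ideal tetrahedron and octahedron.

**Theorem A.** *If $|n_1|,|n_2|\ge4$, then $K=K(n_1,n_2)$ is hyperbolic and*
$$0.998\,k\ \le\ \operatorname{vol}(S^3\setminus K)\ <\ 4v_{\rm oct}\,k .$$

This contains the main estimate of Futer, Kalfagianni and Purcell [FKP, Theorem 2.9], whose lower bound is $0.9718k-0.3241$. We also prove their application of it [FKP, Theorem 3.3]. The *twist number* of a knot is the least number of twist regions (maximal chains of bigons, or isolated crossings) in any of its diagrams.

**Theorem B.** *(a) For every $(p,q)$ with $q\ge3$, there are hyperbolic $(p,q)$ double coil knots of bounded volume whose twist numbers tend to infinity. (b) Double coil knots, which have just two generalized twist regions, have unbounded volume.*

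The eigenvalue estimate [FKP, Theorem 4.3] is independent of both theorems, and I do not revisit it.

### Previous work

The simplest proof I know is the original one. It writes $M$ as a belted sum, in the sense of Adams, of two geometric limits of two-bridge link complements. It then imports the two-bridge volume bounds of Guéritaud and Futer [GF] and a slope estimate of Purcell [Pu], and applies the filling inequality (F2) below.

The main difficulty lies in [GF]. There one maximizes volume over a polytope of angle structures, analyses the degenerations on its boundary, excludes them with a geometric lemma, and applies the Casson–Rivin theorem.

### What is new

Lemma 1 replaces that whole maximization argument. It uses only the continuity of polynomial roots and the signs of imaginary parts. It gives the metric on $M$ directly, so Theorem A needs no two-bridge links, belted sums or geometric limits. The slope estimate is reproved, and sharpened, in one paragraph.

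Several ingredients are borrowed:

- The layered triangulation is due to Sakuma and Weeks [SW].
- Its relation to the Markoff equation goes back to Jørgensen; see [Bo, ASWY, Ch].
- The path of roots is suggested by the pleating rays of Keen and Series [KS].
- The concavity comparison is Rivin's [Ri], and the test angles are adapted from [GF].
- The upper bound uses the standard octahedral blocks of [Ag, GF].

### Facts used for Theorem A

**(F1) Ideal tetrahedra.** An ideal tetrahedron with dihedral angles $\alpha_1,\alpha_2,\alpha_3$ has volume $V=\sum\Lambda(\alpha_j)$, where $\Lambda(\alpha)=-\int_0^\alpha\log(2\sin t)\,dt$. The function $V$ is nonnegative and concave on $\{\alpha_j\ge0,\ \sum\alpha_j=\pi\}$ [Ri]. Also $v_{\rm tet}=3\Lambda(\pi/3)=2\Lambda(\pi/6)$ and $v_{\rm oct}=8\Lambda(\pi/4)$.

Given horospheres at the vertices, the *$\lambda$-length* of an edge is $e^{d/2}$, where $d$ is the signed distance between its two horospheres. Six positive numbers occur as $\lambda$-lengths exactly when the three products over opposite edges are the sides of a Euclidean triangle. The dihedral angle at an edge is then the angle opposite the corresponding side. (To see this, put one vertex at infinity.)

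**(F2) Dehn filling.** Filling cusps of a finite-volume hyperbolic 3-manifold strictly decreases volume, if the result is hyperbolic [Th, Theorem 6.5.6]. If the slopes have length at least $\ell>2\pi$ on disjoint embedded cusp neighbourhoods, the result is hyperbolic, with at least $(1-4\pi^2/\ell^2)^{3/2}$ times the original volume [FKP2, Theorem 1.1].

## 2. A root of a polynomial

Start with $[u_0,v_0]=[0/1,1/1]$. Let $s_j$ be the mediant of $u_j$ and $v_j$, obtained by adding numerators and denominators. If $s_j\ne r$, let $[u_{j+1},v_{j+1}]$ be whichever of $[u_j,s_j]$ and $[s_j,v_j]$ contains $r$, and let $w_{j+1}$ be the discarded endpoint. The process stops at $s_N=r$. Put $w_0=\infty$. Call the $u_j$ *left vertices* and the $v_j$ *right vertices*.

Define polynomials in $x$ by
$$\phi(\infty)=0,\quad \phi(0)=x,\quad \phi(1)=-ix,\qquad \phi(w_j)+\phi(s_j)=\phi(u_j)\phi(v_j). \tag{1}$$
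By induction, $\phi(a/b)$ has leading term $(-i)^ax^b$.

The initial triple satisfies the Markoff equation $X^2+Y^2+Z^2=XYZ$, and (1) exchanges the two roots of this quadratic in $Z$. So the values at each $(u_j,v_j,s_j)$ satisfy it too, and
$$\phi(w_j)\phi(s_j)=\phi(u_j)^2+\phi(v_j)^2. \tag{2}$$

Let $u$ be a left vertex, with $u=u_j$ exactly for $g\le j\le h$. Its *fan* is the sequence
$$(f_0,\dots,f_{m+1})=(w_g,\,v_g,\dots,v_h,\,s_h),$$
whose consecutive triples are the $(w_j,v_j,s_j)$. The inner terms are right vertices, $f_0$ is left or $\infty$, and $f_{m+1}$ is left or $r$.

With $y_l=\phi(f_l)$, equation (1) reads $\phi(u)y_l=y_{l-1}+y_{l+1}$. Multiply by $\bar y_l$, sum, and take imaginary parts. The inner terms cancel in conjugate pairs, leaving
$$\operatorname{Im}\phi(u)\sum_{l=1}^m|y_l|^2=\operatorname{Im}(y_0\bar y_1)+\operatorname{Im}(y_{m+1}\bar y_m). \tag{3}$$
The same identity holds at right vertices, with the sides exchanged.

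Write $\theta=\arg\phi$ and $d_j=\theta(u_j)-\theta(v_j)$. Call $x\in\mathbb C$ *good* if

- every $\phi(u_j)$ lies in the open first quadrant and every $\phi(v_j)$ in the open fourth quadrant, and
- $d_j<\pi/2$ for $1\le j\le N$.

Note that $d_0=\pi/2$ automatically.

**Lemma 1.** *There is a good $x$ with $\phi(r)=2$.*

*Proof.* For $z\in[2,\infty)$ choose a root $x(z)$ of $\phi(r)=z$, continuously in $z$, with $x(z)\sim z^{1/q}e^{i\pi r/2}$ as $z\to\infty$. Then
$$\theta(a/b)\to\tfrac\pi2(br-a).$$
These limits are positive at left vertices, negative at right vertices, and additive under mediants. Hence the limits of $d_0,d_1,\dots$ strictly decrease from $\pi/2$, and $x(z)$ is good for large $z$.

Goodness is an open condition. By connectedness, it suffices to show that $x(z)$ is good whenever it is a limit of good points. At such a point the values lie in the closed quadrants, and $d_j\le\pi/2$ wherever it is defined. In particular, both terms on the right of (3) are nonnegative at a left vertex.

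*Step 1: no $\phi(u_j)$ or $\phi(v_j)$ is real.* We use downward induction on $j$.

If $\phi(u_N)$ and $\phi(v_N)$ were both real, running (1) backwards would make $x$ and $-ix$ real. Then $x=0$ and $\phi(r)=0$, which is false. So suppose $\phi(v_N)$ is not real, the other case being symmetric. For $u=u_N$, the last term of (3) is $\operatorname{Im}\big(z\,\overline{\phi(v_N)}\big)>0$. Hence $\phi(u_N)$ is not real either.

Now assume the claim for $j+1$, and say that the discarded endpoint $w_{j+1}$ is $u_j$. For $u=u_j$, the last term of (3) is $\operatorname{Im}\big(\phi(u_{j+1})\overline{\phi(v_{j+1})}\big)$. It is positive, because $0<d_{j+1}\le\pi/2$. This completes the induction.

Since $d_j\le\pi/2$, all these values therefore lie in the open quadrants.

*Step 2: $d_j<\pi/2$ for $j\ge1$.* Otherwise take the largest $j\ge1$ with $d_j=\pi/2$. The two squares in (2) point in opposite directions, and their sum is nonzero. So $\theta(w_j)+\theta(s_j)$ equals $2\theta(u_j)$ or $2\theta(v_j)$; by symmetry, say the former.

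We have $\theta(w_j)\le\theta(u_j)$. This is clear if $w_j$ is right, and it follows from $d_{j-1}\le d_j$ if $w_j$ is left. Hence $\theta(s_j)\ge\theta(u_j)>0$. So $s_j$ is a left vertex and $d_{j+1}\ge d_j$, contradicting the choice of $j$. ∎

Fix this $x$ from now on. For example, $x=1+i$ when $r=1/2$, and $x=(\sqrt7+i)/2$ when $r=1/3$. The Markoff equation at $(u_N,v_N,r)$ now says $(\phi(u_N)-\phi(v_N))^2=-4$, so
$$\phi(u_N)-\phi(v_N)=2i. \tag{4}$$

## 3. The hyperbolic structure of $M$

The projection sphere cuts $M$ into two mirror copies of a manifold $H$. This is a ball with two trivial arcs removed from it, and with $\gamma_r$ removed from its boundary.

### A triangulation of $H$

The six arcs of slopes $u_j,v_j,s_j$ form an ideal triangulation $T_j$ of $S$, with four triangles. We build $H$ from the inside out.

1. **Fold.** Take $S$ with the triangulation $T_0$, and fold it shut along the two edges of slope $1/2$. This identifies the four edges of slopes $0$ and $1$.
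2. **Layers.** For $j=1,\dots,N$, attach two tetrahedra realizing the two diagonal exchanges from $T_{j-1}$ to $T_j$. Each has opposite edge pairs of slopes $(w_j,s_j)$, $(u_j,u_j)$ and $(v_j,v_j)$.
3. **Cap.** Cutting $T_N$ along its edges of slope $r$ gives an annulus with core $\gamma_r$. Cone this annulus to a new ideal vertex, using four tetrahedra.

The first two steps are the standard model of the trivial tangle [SW; GF, Appendix A]. Indeed, draw the two arcs as a clasp. The two folded triangles are the half-discs bounded by one arc and pierced by the other, and the rest of the tangle complement is a collar of $S$. The cap is a last piece of collar, with $\gamma_r$ deleted from its outer surface. So the result is $H$. Its boundary edges are the two of slope $r$ and the four ending at the new vertex.

### Angles

Call a real function $\eta$ on $\{0,1,s_0,\dots,s_N\}$ *admissible* if $\eta(r)=0$ and $\eta(0)-\eta(1)=\pi/2$. For instance, $\theta$ is admissible. Put $\sigma_j=\eta(w_j)+\eta(s_j)$, and assign angles as follows, giving opposite edges equal angles.

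| | at slope $s_j$ | at slope $u_j$ | at slope $v_j$ |
|---|---|---|---|
| layer $j$ | $\pi-2\eta(u_j)+2\eta(v_j)$ | $\sigma_j-2\eta(v_j)$ | $2\eta(u_j)-\sigma_j$ |
| cap ($j=N$) | $\eta(u_N)-\eta(v_N)$ | $\pi/2+\eta(v_N)$ | $\pi/2-\eta(u_N)$ |

Each row sums to $\pi$. The table is unchanged if we exchange left and right and negate $\eta$.

**Lemma 2.** *For admissible $\eta$, the angles sum to $2\pi$ at each interior edge and to $\pi$ at each boundary edge.*

*Proof.* Let $u\ne0$ be a left vertex, and put $e_l=\eta(f_l)$ along its fan. An edge of slope $u$ is created by one tetrahedron, lies in both tetrahedra of the next $m$ layers, and is then covered. Its angle sum telescopes:
$$[\pi-2e_0+2e_1]+2\sum_{l=1}^m(e_{l-1}-2e_l+e_{l+1})+[\pi-2e_{m+1}+2e_m]=2\pi .$$
This formula is also correct at the two ends of the construction. For $u=1/2$ the first bracket is $0$. For $u=u_N$ the last bracket is the contribution of two cap tetrahedra. Right vertices are symmetric.

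For $u=0$, the first bracket and the term $l=1$ are absent, leaving $\pi-2\eta(1/2)+2\eta(1)$. Symmetrically, an edge of slope $1$ receives $\pi-2\eta(0)+2\eta(1/2)$. These add up to $\pi$, so the four identified edges have total angle $2\pi$.

An edge of slope $r$ receives $\pi-2\eta(u_N)+2\eta(v_N)$ from layer $N$ (this is $0$ if $N=0$) and $2\eta(u_N)-2\eta(v_N)$ from the cap. An edge ending at the new vertex receives each of the three cap angles once. ∎

**Proposition 3.** *The angles given by $\eta=\theta$ define a complete hyperbolic structure on $H$ with totally geodesic boundary. Hence $M$ is hyperbolic.*

*Proof.* Give the edges of slope $s$ the $\lambda$-length $|\phi(s)|$, and the edges ending at the new vertex the $\lambda$-length $1$. This respects the fold, since $|\phi(0)|=|\phi(1)|$.

By (2), the products over opposite edges in layer $j$ are the sides of the triangle with vertices
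$$0,\qquad \phi(v_j)^2,\qquad \phi(u_j)^2+\phi(v_j)^2=\phi(w_j)\phi(s_j).$$
By (4), those in the cap are the sides of the triangle with vertices $0,\phi(u_N),\phi(v_N)$. Because $x$ is good, these triangles are nondegenerate, and their angles are those in the table.

So (F1) realizes every tetrahedron, with horospheres. Glued faces have equal $\lambda$-lengths, so the horospheres match. Thus there is no shearing along edges, and the cusps are complete. By Lemma 2 the metric is smooth along interior edges and has geodesic boundary. ∎

## 4. Proof of Theorem A

**Lemma 4.** $\operatorname{vol}(M)\ge4k\,v_{\rm tet}$.

*Proof.* Suppose an admissible $\eta$ gives nonnegative angles $\beta$, and let $\alpha$ denote the true angles. In each tetrahedron, concavity and the law of sines give
$$V(\beta)\le V(\alpha)-\sum_{j=1}^3(\beta_j-\alpha_j)\log\sin\alpha_j=V(\alpha)-\sum_{\text{edges }e}(\beta_e-\alpha_e)\log\lambda_e .$$
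Sum over all tetrahedra. By Lemma 2 the correction terms cancel around each edge, so
$$\operatorname{vol}(H)\ge\sum V(\beta). \tag{5}$$

If $r=1/2$, then $H$ consists of four tetrahedra with angles $(\frac\pi2,\frac\pi4,\frac\pi4)$. So $\operatorname{vol}(H)=v_{\rm oct}>2v_{\rm tet}$, as required.

Otherwise, call a layer $j<N$ a *hinge* if $w_j$ and $s_j$ are on opposite sides of $r$. Equivalently, $s_{j-1}$ and $s_j$ are on opposite sides. By the Euclidean algorithm, the sequence $1,s_0,\dots,s_{N-1}$ falls into $k$ runs on alternating sides, of lengths $a_1,\dots,a_{k-1},a_k-1$. So the number $c$ of hinges is at least $k-2$, and it suffices to prove
$$\operatorname{vol}(H)\ge(2c+4)v_{\rm tet}.$$

The symmetry $r\mapsto1-r$ preserves both sides of this inequality. We may therefore assume $\frac1{a+1}\le r<\frac1a$ with $a\ge2$. Put $\eta(r)=0$, $\eta=\pi/6$ at left vertices, and $\eta=-\pi/6$ at right vertices, except that
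$$\eta(1/b)=-\pi/3\qquad\text{for }1\le b<a.$$
This function is admissible.

The layers with interval $[0,1/b]$, $b<a$, have angles $(0,0,\pi)$ or $(0,\frac\pi6,\frac{5\pi}6)$. Every other layer has angles $(\frac\pi3,\frac\pi3+\sigma_j,\frac\pi3-\sigma_j)$ with $|\sigma_j|\le\frac\pi3$. The four cap tetrahedra are regular. So (5) applies, and it settles the case $c=0$.

Suppose $c\ge1$. Every hinge but the first has $\sigma_j=0$, which gives $2(c-1)$ more regular tetrahedra. The first hinge and layer $N$ have $|\sigma_j|=\pi/6$, which gives four tetrahedra of volume $\frac56v_{\rm tet}$ each. The total exceeds $(2c+4)v_{\rm tet}$. ∎

**Lemma 5.** *The cusps $C_1,C_2$ have embedded neighbourhoods with disjoint interiors on which the slope $1/n$ has length at least $\sqrt{1+4n^2}$.*

*Proof.* Translation of $\mathbb R^2$ by $(1,0)$ preserves all slopes, so it induces an isometry of $M$ exchanging the two cusps. Expand them equally until they first touch each other or themselves. Lift so that the touching horoballs are $B=\{\text{height}\ge1\}$ and $B'$, of diameter $1$ and centred at $0$. The translates of $B'$ do not overlap, so the meridian has length at least $1$.

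Reflection in the geodesic surface $F=\partial H$ fixes two meridians of each of the two cusp tori and reverses the longitude. So the longitude is perpendicular to the meridian. If its length is $2y$, the lifts of $F$ through $\infty$ are parallel vertical planes spaced $y$ apart.

Inversion in the unit sphere exchanges $B$ and $B'$. It therefore carries the lifts of $F$ through $0$ to vertical planes spaced $y$ apart, one of which is at distance $\delta\in(0,y]$ from $0$. Thus some lift of $F$ is a hemisphere of diameter $1/\delta\ge1/y$. It crosses no vertical lift, so $1/y\le y$. Hence the longitude has length at least $2$. ∎

**The lower bound.** If $|n_j|\ge4$, both filling slopes have length at least $\sqrt{65}>2\pi$. By (F2) and Lemma 4, $K$ is hyperbolic and
$$\operatorname{vol}(S^3\setminus K)\ge\Big(1-\frac{4\pi^2}{65}\Big)^{3/2}4v_{\rm tet}\,k=(0.9988\ldots)\,k .$$

**The upper bound.** Let $r_0=0,r_1,\dots,r_k=r$ be the convergents of $r$. Take a collar $S\times[0,k]$ in the tangle complement, with $S\times\{k\}$ the projection sphere, and delete the curves $\gamma_{r_j}\times\{j\}$.

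Consecutive convergents become $0$ and $\infty$ in a suitable basis of $\mathbb Z^2$. So each of the $k$ blocks is the double, along its side faces, of a cube with six segments deleted: the four vertical edges, a midline of the top, and the perpendicular midline of the bottom. Shrinking these segments to ideal points turns the cube into an ideal octahedron. Make it regular, and hence right-angled. Each block then has volume $2v_{\rm oct}$ and is bounded by geodesic thrice-punctured spheres, which can always be glued isometrically.

The remaining inner tangle, with $\gamma_0$ deleted, is a thrice-punctured sphere times an interval. It merely glues two boundary spheres of the first block together. Doubling, we obtain a hyperbolic link complement of volume $4k\,v_{\rm oct}$, of which $S^3\setminus K$ is a Dehn filling. Now (F2) completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

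Part (b) is immediate from Theorem A. For (a) we follow the short-geodesic strategy of [FKP]. Twisting both coils at once lets Lemma 6 replace their two-case argument. Lemma 7 supplies a hyperbolicity statement that is left implicit there.

We use the JSJ decomposition and Thurston's hyperbolization of its non-Seifert pieces. We also use his Dehn surgery theorem [Th]: as the filling slopes tend to infinity, the fillings of a hyperbolic manifold become hyperbolic, the cores become geodesics of length tending to $0$, and all other primitive closed geodesics have length bounded below.

**Lemma 6.** *If $C_1$ bounds a disc $E$ that misses $C_2$ and meets $\gamma_r$ transversely twice, then $q\le2$. The same holds with $C_1$ and $C_2$ exchanged.*

*Proof.* Kill the squares of the meridians in the group of the unlink $C_1\cup C_2$. The quotient is the infinite dihedral group $\langle a,b\mid a^2,b^2\rangle$. The curve $\gamma_r$ crosses $D_1$ and $D_2$ alternately, $q$ times each, so it represents $(ab)^q$.

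Cutting along $E$ instead gives generating meridians $a',b'$ in which $\gamma_r$ is conjugate to $a'b'^{\,\epsilon}a'b'^{\,\epsilon'}$, with $\epsilon,\epsilon'\in\{0,1\}$. Two reflections that generate the group satisfy $a'b'=(ab)^{\pm1}$. Hence $q\le2$. ∎

**Lemma 7.** *Let $K_n$ be infinitely many distinct hyperbolic knots of bounded twist number. After passing to a subsequence, their exteriors are fillings of one hyperbolic manifold $Y$ along slopes tending to infinity. Moreover, $Y$ contains an embedded pair of pants bounded by two meridians of the knot and an essential curve on a filled torus.*

*Proof.* Removing all full twists from the twist regions leaves only finitely many diagrams. So infinitely many $K_n$ arise from one knot $J$ by twisting $m_j(n)$ times along disjoint discs $E_1,\dots,E_h$, each meeting $J$ twice. Choose such a system with $h$ minimal; clearly $h\ge1$. Put $U_j=\partial E_j$, and let $X$ be the exterior of $L=J\cup\bigcup U_j$. Minimality has three consequences.

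1. Each $|m_j(n)|$ tends to infinity, and $L$ is not split.
2. No two longitudes of distinct $U_j$ cobound an annulus in $X$. Otherwise their twists could be merged.
3. A sphere meeting $L$ in just two points of $J$ cuts off a ball containing only an unknotted arc. Indeed, $K_n$ is prime, so one side is trivial for infinitely many $n$, and any twisting on that side could be held constant.

The pairs of pants $P_j=E_j\cap X$ are incompressible. Make the JSJ tori of $X$ meet them minimally. No intersection curve encircles a single point of $J\cap E_j$: compressing a torus along an innermost such curve gives a sphere as in 3, so that torus would be inessential.

Thus every intersection curve on $P_j$ is parallel to $U_j$. The JSJ piece $Y$ adjacent to $J$ therefore contains pairs of pants $P_j'\subset P_j$, each bounded by two meridians of $J$ and an essential curve $c_j$ on another boundary torus.

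If $Y$ were Seifert fibred, $P_1'$ would be horizontal and nonseparating, hence a fibre of $Y$ over the circle. Then each $K_n$ would be a closed 2-braid in a solid torus, so it would not be hyperbolic. Therefore $Y$ is hyperbolic. It has no essential annuli, so $P_j\cap Y=P_j'$.

It follows that $U_j$ is parallel to $c_j$ within the component $W_j$ of $S^3\setminus\operatorname{int}Y$ containing it. By 2, the $W_j$ are distinct. Twisting along $E_j$ simply reglues $W_j$ by $m_j(n)$ Dehn twists along $c_j$.

Consider the complementary components of $Y$ not containing $J$. Each is a solid torus or a nontrivial knot exterior. A solid torus must be some $W_j$, with $c_j$ not its meridian, because its boundary is incompressible in $X$. Its filling slope therefore tends to infinity, and the union of $Y$ with these solid tori is hyperbolic for large $n$. Any remaining component would give an essential torus in the exterior of $K_n$, so there is none. ∎

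*Proof of (a).* Take $K_n=K(n,n)$ with $n\ge4$. By Theorem A these knots are hyperbolic, with bounded volume. Their shortest geodesics have length tending to $0$, so each knot type occurs only finitely often.

Suppose some subsequence has bounded twist number, and apply Lemma 7. For large $n$, deleting the short geodesics from $S^3\setminus K_n$ yields both $M$ and the interior of $Y$. So $M$ contains a pair of pants bounded by two meridians of $\gamma_r$ and an essential curve on the cusp torus of $C_1$ or $C_2$.

Capping off the two meridians gives a disc in the exterior of $C_1\cup C_2$. Its boundary is null-homologous there, so it is a longitude. Since $q\ge3$, this contradicts Lemma 6. ∎
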